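# Master equations for mean field games of controls beyond monotonicity: a sharp entropy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global well-posedness of the master equation for mean field games of controls with common noise. Our condition contains Lasry–Lions monotonicity and displacement (semi-)monotonicity, and it allows both to fail. Lasry–Lions monotonicity may fail by a multiple of the relative entropy, up to an explicit threshold set by the idiosyncratic noise, and this threshold is optimal. As a consequence, for interactions that are Lipschitz in total variation, the monotonicity hypothesis of Liu, Liu, Mou and Sun can be dropped when the idiosyncratic noise is large. In the displacement semi-monotone case we reach the optimal time horizon, with or without noise.

## 1. Introduction

Fix $T>0$ and intensities $\sigma,\beta\ge0$ of the idiosyncratic and common noise. We study the following equation on $[0,T]\times\mathbb R^d\times\mathcal P_2(\mathbb R^d)$:

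$$
\partial_tV+H(x,\partial_xV,\rho)+\int\partial_\mu V(t,x,\mu,y)\cdot H_p\big(y,\partial_xV(t,y,\mu),\rho\big)\,\mu(dy)+\mathcal NV=0,\qquad V(T)=G. \tag{1.1}
$$

Here $\rho=(\mathrm{id},\partial_xV(t,\cdot,\mu))_\#\mu$ and

$$
\mathcal NV=\frac{\sigma^2+\beta^2}{2}\operatorname{tr}\Big(\partial_{xx}V+\int\partial_y\partial_\mu V\,d\mu\Big)+\beta^2\operatorname{tr}\int\partial_x\partial_\mu V\,d\mu+\frac{\beta^2}{2}\operatorname{tr}\iint\partial_{\mu\mu}V\,d\mu\,d\mu .
$$

The function $H$ is the reduced Hamiltonian, written $\widehat H$ in [1]. Suppose that players control their drift and pay a running cost $L(x,a,\nu)$, where $\nu$ is the joint law of states and controls. Then

$$
H(x,p,\rho)=\min_a\{p\cdot a+L(x,a,\nu(\rho))\}, \tag{1.2}
$$

where $\nu(\mathrm{Law}(\xi,\eta))=\mathrm{Law}(\xi,\alpha)$ and $\alpha$ solves $\eta+L_a(\xi,\alpha,\mathrm{Law}(\xi,\alpha))=0$.

We write $|\mu|_q=(\int|y|^q d\mu)^{1/q}$. Lipschitz continuity in a measure refers to $W_2$ unless stated otherwise. A *classical solution* is a continuous solution of (1.1) such that:

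- all the derivatives above are jointly continuous;
- those other than $\partial_tV$ are bounded by $C(1+|x|+|\mu|_2)$;
- $\partial_xV$ is Lipschitz in $(x,\mu)$, uniformly in $t$.

Some growth condition is needed for uniqueness. For $H=-p^2/2$, $G=0$ and $\beta>0$, Tychonoff's solutions of the heat equation give spurious solutions $w(t,\int y\,d\mu)$.

### 1.1 Previous results

- **Liu, Liu, Mou and Sun** [1, Theorem 6.2] obtain classical solutions for $\sigma=1$ and $C^2$ data with bounded $G_x$. They assume Lasry–Lions monotonicity or displacement $\lambda$-monotonicity. They also assume $H_{pp}\le-c_0I$ and the smallness condition $|\partial_{p\rho_2}H|\le c_1<c_0$.
- **Jackson and Mészáros** [2] place their hypotheses on $L$ and $G$ and need no such smallness. They take $\sigma>0$ and $C^5$ data. They assume Lasry–Lions monotonicity, or displacement semi-monotonicity with $c_a>Tc_G+T^2c_x/2$ in the notation of Theorem 2 below.
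- **Li, Liao, Liu and Mou** [3] verify the hypotheses of [1] from conditions on $L$. **Li, Liu, Mou and Wu** [4] construct weak solutions under the two monotonicity conditions of [1] and a smallness condition. Their framework includes quadratic growth and degenerate noise.

For games without interaction through controls, see [5, 6, 7], the last of which allows $\sigma=0$. Cirant and Porretta [8] showed that diffusion can compensate a mild failure of monotonicity in mean field game systems with local couplings and no common noise.

### 1.2 Hypotheses

Let $\xi^1,\xi^2$ be square integrable with laws $\mu^1,\mu^2$, and put $\Delta\xi=\xi^1-\xi^2$. For a function $F(x,\mu)$ define

$$
M_0(F)=\int\big(F(\cdot,\mu^1)-F(\cdot,\mu^2)\big)\,d(\mu^1-\mu^2),\qquad M_1(F)=\mathbb E\big[(F_x(\xi^1,\mu^1)-F_x(\xi^2,\mu^2))\cdot\Delta\xi\big],
$$

and $M_\theta=(1-\theta)M_0+\theta M_1$. Thus $M_0\ge0$ is Lasry–Lions monotonicity and $M_1\ge0$ is displacement monotonicity. Let

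$$
J=\mathrm{Ent}(\mu^1|\mu^2)+\mathrm{Ent}(\mu^2|\mu^1)\in[0,\infty],
$$

with the convention $0\cdot\infty=0$. Pinsker's inequality gives $J\ge\|\mu^1-\mu^2\|_{TV}^2$, where the norm is the total mass of $|\mu^1-\mu^2|$.

**(Lip)** $G_x,H_x,H_p$ exist and are Lipschitz.

**(B)** $\sigma>0$, $|G_x|\le C_0$ and $|H_x|\le C_0(1+|p|)$.

Put $R=(1+C_0)e^{C_0T}$ when (B) is assumed, and $R=\infty$ otherwise. A *test pair* consists of $\xi^1,\xi^2$ and Lipschitz maps $\varphi^1,\varphi^2:\mathbb R^d\to\mathbb R^d$ with $|\varphi^i|\le R$. For a test pair set

$$
\rho^i=(\mathrm{id},\varphi^i)_\#\mu^i,\qquad (h^i,f^i,b^i)(x)=(H,H_x,H_p)(x,\varphi^i(x),\rho^i).
$$

Write $\Delta b=b^1(\xi^1)-b^2(\xi^2)$, and likewise $\Delta f$ and $\Delta\varphi$. Define

$$
\begin{aligned}
\mathcal D_0&=\int(h^1-h^2)\,d(\mu^1-\mu^2)-\int(\varphi^1-\varphi^2)\cdot(b^1d\mu^1-b^2d\mu^2),\\
\mathcal D_1&=\mathbb E[\Delta f\cdot\Delta\xi-\Delta b\cdot\Delta\varphi],\qquad \mathcal D_\theta=(1-\theta)\mathcal D_0+\theta\mathcal D_1,\\
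\mathcal Q&=\tfrac12\int|b^1-b^2|^2\,d(\mu^1+\mu^2).
\end{aligned}
$$

**(C)** There are $c_*,C_*>0$ such that $\mathcal D_1\ge c_*\mathbb E|\Delta b|^2-C_*\mathbb E|\Delta\xi|^2$ for all test pairs. The constant $C_*$ may be arbitrarily large.

**(M)** There are $\theta\in[0,1]$, a $C^1$ path $\Lambda_t$ of symmetric matrices, $k\in[0,c_*)$ and $\kappa_G,\kappa_H\ge0$ with
$$\kappa:=\kappa_G+T\kappa_H\le k\sigma^2,$$
such that for all test pairs and all $t\in[0,T]$,

$$
\begin{aligned}
M_\theta(G)+\mathbb E[\Lambda_T\Delta\xi\cdot\Delta\xi]&\ge-\kappa_GJ,\\
\mathcal D_\theta-\mathbb E[(2\Lambda_t\Delta b+\dot\Lambda_t\Delta\xi)\cdot\Delta\xi]&\ge k\mathcal Q-\kappa_HJ .
\end{aligned}
$$

We measure smoothness on empirical measures. For a function $F(z_0,\mu)$ put $F^N(z_0,\dots,z_N)=F(z_0,\frac1N\sum_{j\ge1}\delta_{z_j})$. For a list $I=(i_1,\dots,i_r)$, let $|I|=r$ and $\partial_I=\partial_{z_{i_1}}\cdots\partial_{z_{i_r}}$. Let $n_i(I)$ be the number of distinct entries of $I$ other than $i$. For $q\in\{0,1\}$, we write $F\in\mathcal S_q$ if $F$ is continuous and its weak derivatives satisfy

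$$
|\partial_IF^N|\le C\Big(1+|z_0|+\frac1N\sum_{j\ge1}|z_j|\Big)^qN^{-n_0(I)},\qquad 1\le|I|\le3,\quad N\ge1. \tag{1.3}
$$

By the chain rule, this holds if all Euclidean and Lions derivatives of $F$ of orders one to three are continuous and bounded by $C(1+|z_0|+|\mu|_1)^q$. Functions in $\mathcal S_0$ are $W_1$-Lipschitz, and a product of two of them lies in $\mathcal S_1$.

**(S)** $G_x,H_x,H_p\in\mathcal S_0$ and $G,H\in\mathcal S_1$.

### 1.3 New results

Lipschitz solutions, a weak notion for $U=\partial_xV$, are defined in Section 2.

**Theorem 1.** *Assume (Lip), (C) and (M). If $\theta=0$, assume also (B). Let $\beta\ge0$ be arbitrary.*

*(a) There is a unique Lipschitz solution $U$ on $[0,T]$.*

*(b) If (S) holds, then (1.1) has a unique classical solution $V$, and $\partial_xV=U$.*

The next theorem has hypotheses on $L$ and $G$ only. In it, $M_\theta(L)$ is formed with $(\xi^i,\alpha^i)$ in place of $\xi^i$, while $J$ still refers to the laws of $\xi^1,\xi^2$.

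**Theorem 2.** *Let $L_x,L_a,G_x\in\mathcal S_0$, $L,G\in\mathcal S_1$, and $L_{aa}\ge cI$ with $c>0$. Suppose that for some $\theta\in[0,1]$ and some nonnegative constants,*

$$
M_\theta(L)\ge c_a\mathbb E|\Delta\alpha|^2-c_x\mathbb E|\Delta\xi|^2-\kappa_LJ,\qquad M_\theta(G)\ge-c_G\mathbb E|\Delta\xi|^2-\kappa_GJ
$$

*for all square integrable $\xi^i,\alpha^i$. Assume the following.*

1. *Either $\kappa_G=\kappa_L=0$, or $\kappa_G+T\kappa_L<(1-\theta)c\sigma^2$.*
2. *Either $c_x=c_G=0$, or $c_a>0$ and $T<T_*:=\int_{c_G}^\infty(c_x+\lambda^2/c_a)^{-1}d\lambda$.*
3. *If $\theta=1$, then $c_a>0$. If $\theta=0$, then $\sigma>0$, $|G_x|\le C_0$ and $|L_x|\le C_0(1+|L_a|)$.*

*Then (1.2) is well defined, and (1.1) has a unique classical solution for every $\beta\ge0$.*

For example, take smooth Lasry–Lions monotone data as in the case $\theta=0$. Add interactions $\int K_G(x,y)\mu(dy)$ and $\int K_L(x,y)\mu(dy)$ with arbitrary kernels in $C_b^4$. By Pinsker's inequality, the equation remains well posed whenever
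$$\|K_G\|_\infty+T\|K_L\|_\infty<c\sigma^2 .$$
The kernels need no sign or symmetry, and their derivatives may be arbitrarily large.

The third result uses the following concavity condition: for some $C_1>0$, all $\xi$, and all $|\eta^i|\le R$,

$$
\mathbb E\Big[\big(H_p(\xi,\eta^1,\mathrm{Law}(\xi,\eta^1))-H_p(\xi,\eta^2,\mathrm{Law}(\xi,\eta^2))\big)\cdot\Delta\eta\Big]\le-C_1\mathbb E|\Delta\eta|^2. \tag{1.4}
$$

**Theorem 3.** *Assume (Lip), (1.4) and the two bounds in (B). Assume that, uniformly in $x$ and $|p|\le R$,*

- *$H$ is Lipschitz in $(p,\rho)$, and*
- *$G,H,H_p$ are Lipschitz in the measure for the total variation norm.*

*Then there is $\sigma_*$, independent of $\beta$, such that conclusions (a) and (b) of Theorem 1 hold for all $\sigma\ge\sigma_*$.*

Both thresholds in Theorem 2 are optimal.

**Proposition 4.** *Let $d=1$.*

*(a) Let $\sigma,\gamma,\varepsilon>0$, $\phi(x)=\tanh(x/\varepsilon)$, $L=a^2/2$ and $G=-\gamma\,\phi(x)\int\phi\,d\mu$. Then $M_0(G)\ge-\gamma J$. If $\gamma<\sigma^2$, there is a unique classical solution for all $T,\beta,\varepsilon$. If $\gamma>\sigma^2$ and $\beta=0$, then for each $T$ and all small $\varepsilon$ there is no Lipschitz or classical solution.*

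*(b) Let $L=\frac{c_a}2a^2-c_xx\bar\mu$ and $G=-c_Gx\bar\mu$, where $c_a>0$ and $\bar\mu$ is the mean state. A classical solution exists if and only if $T<T_*$.*

In (a), $G$ is not Lasry–Lions monotone, and its displacement semi-monotonicity constant is at least $\gamma/\varepsilon^2$. The criterion of [2] therefore requires $T<\varepsilon^2/\gamma$.

### 1.4 Relation to earlier work

**The hypotheses of [1] imply those of Theorem 1(a).** They include (B), and they give (1.4) with $C_1=c_0-c_1$. Their derivative bounds are local in $p$, but only $|p|\le R$ matters, by (2.3) below. We may therefore replace $H$ by $H(x,\pi(p),\rho)$, where $\pi\in C_c^\infty$, $|\pi(p)|\le|p|$, and $\pi(p)=p$ for $|p|\le R+1$. This gives (Lip).

Next, (Lip) and (1.4) imply (C). Indeed, in $L^2$ norms,

$$
\mathcal D_1\ge C_1\|\Delta\varphi\|^2-C\|\Delta\xi\|(\|\Delta\xi\|+\|\Delta\varphi\|),\qquad\|\Delta b\|\le C(\|\Delta\xi\|+\|\Delta\varphi\|). \tag{1.5}
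$$

The two monotonicity conditions of [1] give (M) with $k=\kappa=0$ and $(\theta,\Lambda)=(0,0)$ or $(1,\lambda I)$. In the first case, the formulation in [1] covers smooth test pairs with $\mu^1\ne\mu^2$, and the others follow by approximation. Condition (C) itself requires neither uniform concavity nor smallness.

**The global theorems of [2] are contained in Theorem 2**, with $\kappa_G=\kappa_L=0$ and $\theta\in\{0,1\}$. To compare the horizons, note that $T_*$ is the first zero of the solution of $c_ay''=-c_xy$, $y(0)=1$, $y'(0)=-c_G/c_a$. Up to that time, $c_ay(s)\ge c_a-c_Gs-c_xs^2/2$.

**Smoothness.** Theorem 1(a) needs less regularity than [1]. Condition (S) is weaker than the smoothness in [2], but stronger than the $C^2$ hypothesis stated in [1]. The continuation argument of [1] uses concavity and monotonicity only to obtain the Lipschitz bound that Theorem 1(a) provides. The local theory of [1] can thus be combined with (a). We do not rely on it, and prove (b) directly.

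**Borrowed ideas.** The scheme of propagating a monotonicity inequality and deducing a Lipschitz bound comes from [6]. The weight $\Lambda$ follows [9, 10]. Lipschitz solutions are from [11]. The shift coupling in Section 3 is in the spirit of [12]. Obtaining regularity from derivative bounds for $N$ particles follows [2], although we use a simpler system than the Nash system.

## 2. Characteristics

Assume (Lip). We work on a product of two probability spaces. One carries a Brownian motion $B^0$. The other carries a Brownian motion $B$ and an independent atomless $\sigma$-field for the initial conditions. We write $\mathbb E_s$ for conditional expectation given the past at time $s$. A *process with drift $a$* satisfies
$$dZ_s=a_s\,ds+\sigma\,dB_s+\beta\,dB^0_s,$$
with a square integrable initial condition and a square integrable progressive $a$.

A *field* on $[t_0,T]$ is a continuous map $U(t,x,\mu)\in\mathbb R^d$ that is Lipschitz in $(x,\mu)$, uniformly in $t$. Given a field, put

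$$
(h,f,b)(s,x,\mu)=(H,H_x,H_p)\big(x,U(s,x,\mu),(\mathrm{id},U(s,\cdot,\mu))_\#\mu\big).
$$

The *population* started from $\xi\sim\mu$ at time $t$ is the process $X$ with drift $b(s,X_s,\mu_s)$, where $\mu_s=\mathrm{Law}(X_s\mid B^0)$. The *tagged particle* $X^x$ starts from $x$ and has drift $b(s,X^x_s,\mu_s)$, with the same flow $(\mu_s)$. We call both *characteristics*.

We use the standard facts about such equations with Lipschitz coefficients [13]: well-posedness, moment and stability estimates, the identity $X=X^\xi$, and the Markov property of $(X^x_s,\mu_s)$.

A field is a *Lipschitz solution* if $U=\Psi U$, where

$$
\Psi U(t,x,\mu)=\mathbb E\Big[G_x(X^x_T,\mu_T)+\int_t^Tf(s,X^x_s,\mu_s)\,ds\Big].
$$

**Lemma 5.** *There is at most one Lipschitz solution on $[t_0,T]$. One exists if $T-t_0\le\delta$, where $\delta>0$ depends only on the Lipschitz constants of $G_x,H_x,H_p$.*

*Proof.* Let $K_0=\mathrm{Lip}(G_x)$ and $K=2K_0+1$. If $\mathrm{Lip}(U)\le K$, Gronwall's lemma gives $\mathrm{Lip}(\Psi U)\le(K_0+C_K\delta)e^{C_K\delta}$. This is at most $K$ for small $\delta$.

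If also $\sup_t|U(t,0,\delta_0)|\le A$, then $|\Psi U(t,0,\delta_0)|\le C'+C_K\delta A$, with $C'$ independent of $A$. Take $C_K\delta\le1/2$ and $A=2C'$. Then $\Psi$ preserves the set of fields with these two bounds.

Put $\|U(t)\|=\sup_{x,\mu}|U(t,x,\mu)|/(1+|x|+|\mu|_2)$. The coefficients $b,f$ of two fields $U,U'$ differ by at most $C\|U(s)-U'(s)\|(1+|x|+|\mu|_2)$. Gronwall's lemma gives

$$
\|\Psi U(t)-\Psi U'(t)\|\le C\int_t^T\|U(s)-U'(s)\|\,ds,
$$

where $C$ depends on the fields only through bounds $K,A$ as above. This proves uniqueness on any interval, and convergence of the Picard iterates on the short one. ∎

The lemma applies with any Lipschitz map in place of $G_x$, and solutions concatenate by the Markov property. Theorem 1(a) thus reduces to bounding the Lipschitz constant of a solution on $[t_0,T]$ independently of $t_0$.

Let $U$ be a Lipschitz solution. Along any characteristic, $Y_s=U(s,X_s,\mu_s)$ satisfies

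$$
Y_s=\mathbb E_s\Big[G_x(X_T,\mu_T)+\int_s^TH_x(X_r,Y_r,\rho_r)\,dr\Big],\qquad\rho_r=(\mathrm{id},U(r,\cdot,\mu_r))_\#\mu_r. \tag{2.1}
$$

For two characteristics driven by the same noises, $\Delta X$ is absolutely continuous. Hence

$$
\frac d{ds}\mathbb E[\Delta Y_s\cdot\Delta X_s]=-\mathbb E[\Delta f\cdot\Delta X_s-\Delta b\cdot\Delta Y_s]. \tag{2.2}
$$

Under (B), equation (2.1) gives $\mathbb E|Y_s|\le C_0+C_0\int_s^T(1+\mathbb E|Y_r|)\,dr$, so

$$
|U|\le R. \tag{2.3}
$$

Define

$$
V(t,x,\mu)=\mathbb E\Big[G(X^x_T,\mu_T)+\int_t^T(h-U\cdot b)(s,X^x_s,\mu_s)\,ds\Big]. \tag{2.4}
$$

This makes sense when $G,H$ are continuous with at most quadratic growth, as they are under (S). For part (a) we arrange this by subtracting $G(0,\mu)$ from $G$ and $H(0,0,\rho)$ from $H$. Doing so changes neither the hypotheses nor $U$.

**Lemma 6.** *We have $\partial_xV=U$. If $(\mu_s)$ is the flow started from $(t,\mu)$ and $Z$ is any process with drift $a$, then*

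$$
\mathbb EV(t,Z_t,\mu)=\mathbb E\Big[G(Z_T,\mu_T)+\int_t^T\big(h(s,Z_s,\mu_s)-U(s,Z_s,\mu_s)\cdot a_s\big)\,ds\Big]. \tag{2.5}
$$

*Proof.* Let $X=X^x$ and $X'=X^{x'}$, and let primes denote evaluation along $X'$. Apply the product rule to $Y\cdot(X'-X)$ and use (2.4). This gives

$$
\begin{aligned}
V(t,x',\mu)-V(t,x,\mu)-Y_t\cdot(x'-x)={}&\mathbb E\big[G(X'_T,\mu_T)-G(X_T,\mu_T)-Y_T\cdot(X_T'-X_T)\big]\\
&+\mathbb E\int_t^T\big[h'-h-f\cdot(X'-X)-b'\cdot(Y'-Y)\big]ds .
\end{aligned}
$$

By (Lip) the right side is $O(|x'-x|^2)$. So $\partial_xV=U$.

Now partition $[t,T]$ with mesh $\varepsilon$. On a cell $[r,r']$, let $X$ be the tagged particle started from $Z_r$ at time $r$. With $e_s=a_s-b(s,Z_s,\mu_s)$, we have $\sup_{[r,r']}|Z-X|^2\le C\varepsilon\int_r^{r'}|e_s|^2ds$. The Markov property and a Taylor expansion of $V(r',\cdot,\mu_{r'})$ show that $\mathbb EV(r,Z_r,\mu_r)-\mathbb EV(r',Z_{r'},\mu_{r'})$ equals

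$$
\mathbb E\int_r^{r'}\Big[(h-U\cdot b)(s,X_s,\mu_s)-U(r',Z_{r'},\mu_{r'})\cdot\big(a_s-b(s,X_s,\mu_s)\big)\Big]ds+O\Big(\varepsilon\,\mathbb E\int_r^{r'}|e_s|^2ds\Big).
$$

Sum over the cells and let $\varepsilon\to0$. The paths of $Z$ and $\mu$ are continuous, and $\sup_s(|Z_s|+|\mu_s|_2)$ is square integrable. Dominated convergence gives (2.5). ∎

## 3. The global estimate: proof of Theorem 1(a)

Let $U$ be a Lipschitz solution on $[t_0,T]$. In this section constants depend on the data, but not on $t_0$ or on $\mathrm{Lip}(U)$.

**Lemma 7.** *Let $\sigma>0$. Let $X$ be a characteristic in the flow $(\mu_r)$, and let $Z$ be a process with drift $a$. Conditionally on $B^0$, their path laws on $[t,s]$ satisfy*

$$
\mathrm{Ent}(\mathrm{Law}\,Z\,|\,\mathrm{Law}\,X)\le\mathrm{Ent}(\mathrm{Law}\,Z_t\,|\,\mathrm{Law}\,X_t)+\frac1{2\sigma^2}\,\mathbb E\Big[\int_t^s|a_r-b(r,Z_r,\mu_r)|^2dr\,\Big|\,B^0\Big].
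$$

*Proof.* Fix the path of $B^0$. The drift $b(r,\cdot,\mu_r)$ is then deterministic. So there is a measurable solution map $S$ with
$$X=S(X_t,B),\qquad Z=S\Big(Z_t,\,B+\int_t^\cdot u_r\,dr\Big),\qquad u_r=\frac{a_r-b(r,Z_r,\mu_r)}{\sigma}.$$
Föllmer's inequality [14, Proposition 1] states that, for progressive $u$, the law of $B+\int u$ has entropy at most $\frac12\mathbb E\int|u|^2$ relative to Wiener measure. Apply it conditionally on $Z_t$. Then use the chain rule for entropy, and the fact that $S$ does not increase entropy. ∎

For two characteristics started at time $t$, put

$$
m(s)=\mathbb E|\Delta X_s|^2,\qquad y(s)=\mathbb E|\Delta Y_s|^2,\qquad A(s)=\int_t^s\mathbb E|\Delta b|^2dr .
$$

**Lemma 8.** *Consider two populations, or two tagged particles in the same flow. Suppose that*

$$
A(s)\le C_2\Big(\sqrt{m(t)y(t)}+m(s)+\int_t^sm+\frac{m(t)}{s-t}\Big),\qquad t<s\le T. \tag{3.1}
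$$

*Then $\sup_s(m(s)+y(s))\le Cm(t)$, where $C$ depends only on $C_2$, $T$ and (Lip).*

*Proof.* Young's inequality gives $m(s)\le m(t)+A(s)/(2C_2)+2C_2\int_t^sm$. So (3.1) holds without the term $m(s)$, with a larger constant. Insert this into $m(s)\le2m(t)+2(s-t)A(s)$. The factor $s-t$ cancels the singularity, and Gronwall's lemma gives

$$
\sup m\le C\big(m(t)+\sqrt{m(t)y(t)}\big).
$$

In both cases $\mathbb EW_2^2(\mu^1_s,\mu^2_s)\le m(s)$ and $\mathbb EW_2^2(\rho^1_s,\rho^2_s)\le m(s)+y(s)$. Thus (2.1) gives $y(s)\le Cm(T)+C\int_s^T(m+y)$, and so $\sup y\le C\sup m$. Young's inequality finishes the proof. ∎

### Step 1. The entropy inequality propagates

We claim that for all $t\in[t_0,T]$ and all $\xi^1,\xi^2$,

$$
M_\theta(V(t))+\mathbb E[\Lambda_t\Delta\xi\cdot\Delta\xi]\ge-\kappa J. \tag{3.2}
$$

Let $X^i$ be the population started from $\xi^i$ at time $t$. For a fixed path of $B^0$, the variables $X^i_s$ and the maps $U(s,\cdot,\mu^i_s)$ form a test pair, by (2.3). Denote the associated quantities by $\mathcal D_\theta(s)$, $\mathcal Q(s)$ and $J_s$.

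Apply (2.5) to $Z=X^j$ in the flow $\mu^i$, and sum over $i,j$ with signs $(-1)^{i+j}$. This gives
$$M_0(V(t))=\mathbb EM_0(G)+\int_t^T\mathbb E\mathcal D_0(s)\,ds,$$
where $M_0(G)$ is evaluated at $X^1_T,X^2_T$ given $B^0$. Equation (2.2) is the same identity for $M_1$ and $\mathcal D_1$. Hence the left side of (3.2) equals

$$
\mathbb E\big[M_\theta(G)+\Lambda_T\Delta X_T\cdot\Delta X_T\big]+\int_t^T\mathbb E\big[\mathcal D_\theta(s)-(2\Lambda_s\Delta b+\dot\Lambda_s\Delta X_s)\cdot\Delta X_s\big]ds .
$$

By (M), this is at least

$$
k\int_t^T\mathbb E\mathcal Q(s)\,ds-\kappa_G\,\mathbb EJ_T-\kappa_H\int_t^T\mathbb EJ_s\,ds. \tag{3.3}
$$

If $\kappa=0$ we are done. Otherwise $\sigma>0$, and we may assume $J_t<\infty$. Lemma 7, applied to $X^1,X^2$ in both orders, gives
$$\mathbb EJ_s\le J_t+\sigma^{-2}\int_t^s\mathbb E\mathcal Q(r)\,dr.$$
So (3.3) is at least $(k-\kappa/\sigma^2)\int_t^T\mathbb E\mathcal Q-\kappa J_t\ge-\kappa J_t$. This proves (3.2).

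### Step 2. Lipschitz bound in $x$

Let $K=\sup_{t,\mu}\mathrm{Lip}\,U(t,\cdot,\mu)$, which is finite. We show that $K\le C$.

*Case $\theta>0$.* Let $\mu$ have atoms at $x$ and $x'$, and let $\xi^1\sim\mu$. Choose two events of equal positive probability on which $\xi^1=x$ and $\xi^1=x'$ respectively. Define $\xi^2$ by exchanging the two values on these events. Then $\mu^1=\mu^2$, so $J=0$ and $M_0=0$.

Apply (3.2) at time $s$, and apply (C) with $\varphi^1=\varphi^2=U(s,\cdot,\mu)$. With differences taken between $x$ and $x'$, we get

$$
\Delta U\cdot\Delta x\ge-C|\Delta x|^2,\qquad\Delta f\cdot\Delta x-\Delta b\cdot\Delta U\ge c_*|\Delta b|^2-C_*|\Delta x|^2 .
$$

By density and continuity, these inequalities hold for every $\mu$. For two tagged particles in one flow, (2.2) now gives

$$
c_*A(s)\le\sqrt{m(t)y(t)}+Cm(s)+C_*\int_t^sm .
$$

Lemma 8 yields $y(t)\le Cm(t)$, that is, $K\le C$.

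*Case (B).* Fix $\tau\in(0,1]$, let $s=\min(t+\tau,T)$, and put

$$
Z_r=X^x_r+\Big(1-\frac{r-t}\tau\Big)(x'-x),\qquad F(\omega)=U(s,\omega_s,\mu_s)+\int_t^sf(r,\omega_r,\mu_r)\,dr .
$$

Then $U(t,x,\mu)=\mathbb EF(X^x)$, and $|F|\le C$ by (B) and (2.3). Either $Z_s=X^x_s$ or $U(s)=G_x$. Therefore

$$
|F(Z)-F(X^x)|\le C(1+K\tau)|x-x'| .
$$

The process $Z$ starts at $x'$. Its drift differs from $b(r,Z_r,\mu_r)$ by at most $(\tau^{-1}+C(1+K))|x-x'|$. Lemma 7 and Pinsker's inequality, conditionally on $B^0$, give

$$
|\mathbb EF(Z)-\mathbb EF(X^{x'})|\le C\sqrt\tau\,(\tau^{-1}+1+K)\,|x-x'| .
$$

Hence $K\le C\tau^{-1/2}+C\tau^{1/2}K$. Choosing $C\tau^{1/2}\le1/2$ gives $K\le C$.

### Step 3. Stability of populations

Consider two populations started from arbitrary $\xi^1,\xi^2$. Their initial entropy may be infinite, so we need a second bound on $J_s$.

Suppose $\sigma>0$ and fix $s>t$. The process
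$$Z_r=X^1_r-\frac{s-r}{s-t}\,\Delta\xi$$
satisfies $Z_t=\xi^2$ and $Z_s=X^1_s$. By Step 2, its drift differs from $b(r,Z_r,\mu^2_r)$ by at most
$$|\Delta b|+C|\Delta X_r|+\frac{C|\Delta\xi|}{s-t}.$$
Apply Lemma 7 to $Z$ and $X^2$, exchange the indices, and add. For every $\varepsilon>0$ this gives

$$
\sigma^2\,\mathbb EJ_s\le(1+\varepsilon)A(s)+C_\varepsilon\Big(\int_t^sm+\frac{m(t)}{s-t}\Big). \tag{3.4}
$$

Taylor's formula gives $|M_1(V(s))-M_0(V(s))|\le K\,\mathbb E|\Delta\xi|^2$ for any pair of variables. So (3.2), applied at time $s$ conditionally on $B^0$, yields

$$
\mathbb E[\Delta Y_s\cdot\Delta X_s]\ge-Cm(s)-\kappa\,\mathbb EJ_s .
$$

Together with (2.2) and (C), this gives

$$
c_*A(s)\le\sqrt{m(t)y(t)}+Cm(s)+C_*\int_t^sm+\kappa\,\mathbb EJ_s .
$$

If $\kappa=0$, this implies (3.1). If $\kappa>0$, use $\kappa\le k\sigma^2$ and (3.4), with $\varepsilon$ so small that $(1+\varepsilon)k<c_*$. Again (3.1) follows. By Lemma 8, $w_s:=W_2(\rho^1_s,\rho^2_s)$ satisfies

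$$
\sup_s\mathbb Ew_s^2\le C\,\mathbb E|\Delta\xi|^2. \tag{3.5}
$$

### Step 4. Lipschitz bound in $\mu$

Put $D_s=\sup_x|U(s,x,\mu^1_s)-U(s,x,\mu^2_s)|$. This is integrable because $U$ is a field. At any given point, the coefficients $b,f$ of the two flows differ by at most $C(D_s+w_s)$. By Step 2 they are $C$-Lipschitz in $x$.

Start a tagged particle from $x$ at time $r$ in each flow. By Gronwall's lemma, the two particles stay within $C\int_r^T(D_s+w_s)\,ds$ of each other. Use (2.1) and take the supremum over rational $x$:

$$
D_r\le C\,\mathbb E_r\Big[w_T+\int_r^T(D_s+w_s)\,ds\Big].
$$

Take expectations, apply Gronwall's lemma and use (3.5). For an optimal coupling $(\xi^1,\xi^2)$ we obtain $D_t\le CW_2(\mu^1,\mu^2)$.

Steps 2 and 4 bound $\mathrm{Lip}(U)$ independently of $t_0$. This proves Theorem 1(a). ∎

## 4. Regularity: proof of Theorem 1(b)

We show that under (S) every Lipschitz solution is the gradient of a classical solution. This section uses neither monotonicity nor $\sigma>0$.

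### 4.1 Calculus for many particles

Consider $C^3$ maps $\Theta:E^N\to (E')^N$, one for each $N$, where $E,E'$ are Banach spaces that may depend on $N$. Call them *balanced* if
$$\|\partial_I\Theta^i\|\le CN^{-n_i(I)},\qquad 1\le|I|\le3.$$
All constants below are independent of $N$.

**Lemma 9.**

*(i) Let $\Theta$ be balanced. Let $F$ be $C^3$, with $\|\partial_IF\|\le wN^{-n_i(I)}$ at the point $\Theta(z)$ for $1\le|I|\le3$. Then $\|\partial_I(F\circ\Theta)(z)\|\le CwN^{-n_i(I)}$ for the same lists.*

*(ii) Let $\Phi$ be a balanced diffeomorphism of $E^N$. Suppose that $(D\Phi)^{-1}$ is uniformly bounded for the $\ell^2$ norm on $E^N$, and that the blocks $\partial_i\Phi^i$ have uniformly bounded inverses. Then $\Phi^{-1}$ is balanced.*

*Proof.* (i) The derivative $\partial_I(F\circ\Theta)$ is a sum of terms
$$\partial_lF\,[\partial_{I_1}\Theta^{l_1},\dots,\partial_{I_r}\Theta^{l_r}],$$
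over partitions $I_1,\dots,I_r$ of the list $I$ and over lists $l=(l_1,\dots,l_r)$. Such a term is at most $CwN^{-e}$, where $e=n_i(l)+\sum_an_{l_a}(I_a)$.

Suppose $l$ has exactly $u$ distinct entries outside $I\cup\{i\}$. Each entry $j\ne i$ of $I$ either occurs in $l$ or is counted by some $n_{l_a}(I_a)$. Hence $e\ge u+n_i(I)$. There are at most $CN^u$ such lists $l$, which proves (i).

(ii) Write $D\Phi=P+S$, where $P$ is the block diagonal part. Then

$$
(D\Phi)^{-1}=P^{-1}-P^{-1}SP^{-1}+P^{-1}S\,(D\Phi)^{-1}SP^{-1}.
$$

The blocks of $S$ are $O(1/N)$, so its rows and columns have $\ell^2$ norm $O(N^{-1/2})$. Therefore $\|((D\Phi)^{-1})_{ij}\|\le C(\mathbf 1_{i=j}+1/N)$. This is the claim for $|I|=1$.

For $|I|=2$ and then $|I|=3$, differentiate $\Phi\circ\Phi^{-1}=\mathrm{id}$. We get $D\Phi\,\partial_I\Phi^{-1}=-\mathcal R$, where $\mathcal R$ collects the terms with $r\ge2$. By induction and the count in (i), $\|\mathcal R^j\|\le CN^{-n_j(I)}$. Since $\frac1N\sum_jN^{-n_j(I)}\le4N^{-n_i(I)}$, the claim follows. ∎

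Two operations connect this lemma with the classes $\mathcal S_q$. Write $\hat\mu_z=\frac1N\sum_{j=1}^N\delta_{z_j}$.

**Projection.** Let $F\in\mathcal S_q$. By the chain rule, applied first to mollifications of $F^N$, the function $u(z)=F(z_i,\hat\mu_z)$ satisfies

$$
|\partial_Iu|\le C\big(1+|z_i|+|\hat\mu_z|_1\big)^qN^{-n_i(I)},\qquad1\le|I|\le3. \tag{4.1}
$$

Let $F^{N,i}$ be the convolution of $u$ with a smooth probability density supported in the ball of radius $1/N$, the same for all $i$. It still satisfies (4.1), and it differs from $u$ by at most $CN^{-1}(1+|z_i|+|\hat\mu_z|_1)^q$. If $F$ is $K$-Lipschitz, then

$$
|F^{N,i}(z)-F^{N,i}(z')|\le K\Big(|z_i-z_i'|+\big(\tfrac1N\textstyle\sum_j|z_j-z'_j|^2\big)^{1/2}\Big). \tag{4.2}
$$

**Replication.** Let $N=nm+1$. For $y=(y_0,\dots,y_n)$, let $\iota y$ be the $N$-tuple consisting of $y_0$ followed by $m$ copies of each of $y_1,\dots,y_n$. Suppose that functions $u_N$ satisfy (4.1) with $i=1$. Suppose also that $F$ is continuous, and that $u_N(\iota y)\to F^n(y)$ as $m\to\infty$ for all $n$ and $y$. Then $F\in\mathcal S_q$.

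Indeed, $\partial_I(u_N\circ\iota)$ is a sum of derivatives $\partial_lu_N$ with $n_1(l)\ge n_0(I)$. At most $Cm^v$ of them have $n_1(l)=v$, and $(m/N)^v\le n^{-n_0(I)}$ for $v\ge n_0(I)$. The convergence is locally uniform by the gradient bounds, so these estimates pass to the limit and give (1.3).

**Lemma 10.** *Let $F\in\mathcal S_1$. Then $\partial_xF$, $\partial_\mu F$, $\partial_{xx}F$, $\partial_x\partial_\mu F$, $\partial_y\partial_\mu F$ and $\partial_{\mu\mu}F$ exist and are bounded by $C(1+|x|+|\mu|_1)$. They are Lipschitz in all variables on sets where $|x|+|\mu|_1$ is bounded. These bounds depend on $F$ only through the constant in (1.3). If $F_j\to F$ pointwise with a common constant, the derivatives converge pointwise.*

*Proof.* Define $F'(x,\hat\mu_z,z_1)=N\partial_{z_1}F^N(x,z)$. This does not depend on how the empirical measure is represented. By symmetry, coinciding atoms have equal partial derivatives, and repeating all atoms $m$ times divides each partial derivative by $m$.

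Take two such triples $(x,\mu,y)$ and $(x',\mu',y')$. They can be represented with the same arbitrarily large $N$ so that
$$z_1=y,\qquad z_1'=y',\qquad\tfrac1N\textstyle\sum_j|z_j-z_j'|\le W_1(\mu,\mu')+o(1).$$
To see this, take an optimal matching and make one exchange. The second-order bounds in (1.3), along the segment joining the two representations, give the stated Lipschitz estimate for $F'$. These triples are dense, so $F'$ extends continuously, with the stated bound.

With $\xi_r=\xi+r(\xi'-\xi)$, the identity

$$
F(x,\mathrm{Law}\,\xi')-F(x,\mathrm{Law}\,\xi)=\int_0^1\mathbb E\big[F'(x,\mathrm{Law}\,\xi_r,\xi_r)\cdot(\xi'-\xi)\big]dr
$$

holds when the law of $(\xi,\xi')$ is empirical. By density it holds in general. Thus $F'=\partial_\mu F$. In the same way, $\partial_xF^N$ extends to $\partial_xF$.

Apply replication to $N\partial_{z_1}F^N$. It shows that $\partial_\mu F$, with Euclidean variable $(x,y)$, satisfies (1.3) for $|I|\le2$, with the same weight $1+|x|+|\mu|_1$. So does $\partial_xF$. The argument above used only derivatives of order at most two. Applying it to these two functions gives the second derivatives.

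For the last claim, the gradients of $F_j^N$ converge locally uniformly, by Arzelà–Ascoli. Hence $\partial_xF_j$ and $\partial_\mu F_j$ converge on a dense set, and then everywhere by the Lipschitz bounds. Repeat this for the second derivatives. ∎

### 4.2 Smoothness of Lipschitz solutions

**Proposition 11.** *Assume (S). Let $U$ be a Lipschitz solution on $[0,T]$ and define $V$ by (2.4). Then $U(t)\in\mathcal S_0$ and $V(t)\in\mathcal S_1$, uniformly in $t$.*

*Proof.* By the stability of characteristics, $V$ is jointly continuous. Let $K\ge1$ bound the Lipschitz constants of $U,H_x,H_p$. Put $\varepsilon=1/(8K)$ and $\delta=\varepsilon/(16K)$. We assume the claim at a time $\tau$ and prove it uniformly for $t\in[\tau-\delta,\tau]\cap[0,T]$. Since $\delta$ depends only on $K$, finitely many steps starting from $\tau=T$ suffice.

*The particle system.* Take independent Brownian motions $B^0,\dots,B^N$ started at time $t$, with their natural filtration. For $q\in\{2,\infty\}$, let $E_q$ be the Banach space of adapted, $L^2$-continuous processes $(X,Y)$ on $[t,\tau]$ with finite norm
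$$\|(X,Y)\|_q=\sup_s\|X_s\|_{L^q}+\varepsilon\sup_s\|Y_s\|_{L^q}.$$
For $\Theta=(X^i,Y^i)_{i\le N}\in E_2^N$, define

$$
\Gamma(\Theta)^i_s=\Big(\int_t^sH_p^{N,i}(\Theta_r)\,dr+\sigma B^i_s+\beta B^0_s,\ \ \mathbb E_s\Big[U(\tau)^{N,i}(X_\tau)+\int_s^\tau H_x^{N,i}(\Theta_r)\,dr\Big]\Big).
$$

We have $\varepsilon K+2\delta K/\varepsilon=1/4$. So (4.2) gives, for $q=2$ and $q=\infty$,

$$
\|\Gamma(\Theta)^i-\Gamma(\tilde\Theta)^i\|_q\le\frac14\Big(\|\Theta^i-\tilde\Theta^i\|_q+\big(\tfrac1N\textstyle\sum_j\|\Theta^j-\tilde\Theta^j\|_q^2\big)^{1/2}\Big). \tag{4.3}
$$

Thus $\Gamma$ contracts by a factor $1/2$, both in the $\ell^2$ norm and in the maximum norm over $i$. For $z\in(\mathbb R^d)^N$, the equation $\Theta=(z,0)+\Gamma(\Theta)$ therefore has a unique solution $\Theta(z)\in E_2^N$. The solution $\bar\Theta=\Theta(0)$ satisfies $\max_i\|\bar\Theta^i\|_2\le C$.

*Derivative bounds.* On $E_\infty^N$ consider
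$$\Phi(\vartheta)=\vartheta-\Gamma(\bar\Theta+\vartheta)+\Gamma(\bar\Theta).$$
For fixed $N$, the mollified coefficients have bounded derivatives of every positive order, so $\Phi$ is smooth. It is balanced by (4.1). By (4.3), it is a diffeomorphism with $\|(D\Phi)^{-1}\|\le2$ and $\|\partial_i\Phi^i-\mathrm{Id}\|\le1/2$. Lemma 9(ii) shows that
$$\vartheta(z):=\Theta(z)-\bar\Theta=\Phi^{-1}(z,0)$$
is balanced. In particular $\|\vartheta^i(z)\|_\infty\le C(|z_i|+|\hat\mu_z|_1)$.

Let $\ell=H-p\cdot H_p$, which lies in $\mathcal S_1$. Define the deterministic functions

$$
u_N(z)=Y^1_t(z),\qquad v_N(z)=\mathbb E\Big[V(\tau)^{N,1}(X_\tau(z))+\int_t^\tau\ell^{N,1}(\Theta_s(z))\,ds\Big].
$$

Then $u_N$ satisfies (4.1) with $i=1$ and $q=0$. The expectation defining $v_N$ is a smooth function of $\vartheta\in E_\infty^N$. At $\vartheta(z)$ it satisfies the hypothesis of Lemma 9(i), with $i=1$ and $w=C(1+|z_1|+|\hat\mu_z|_1)$. So $v_N$ satisfies (4.1) with $i=1$ and $q=1$.

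*The limit.* Let $z=\iota y$ and $\mu=\frac1n\sum_{j=1}^n\delta_{y_j}$, and let $(\mu_s)$ be the flow started from $(t,\mu)$. Let $\hat X^i$ be the tagged particle started from $z_i$ and driven by $(B^i,B^0)$. Put $\hat\Theta^i_s=(\hat X^i_s,U(s,\hat X^i_s,\mu_s))$.

Given $B^0$, these processes are independent, and identically distributed within each of the $n$ groups. The average of the $n$ group laws at time $s$ is $\rho_s$. Fourth moments are bounded. So the law of large numbers gives $\mathbb EW_2^2(\hat\mu_{\hat\Theta_s},\rho_s)\to0$ as $m\to\infty$, boundedly in $s$. By (2.1),
$$\max_i\|\hat\Theta^i-(z_i,0)-\Gamma(\hat\Theta)^i\|_2\to0.$$
By (4.3), $\max_i\|\Theta^i(z)-\hat\Theta^i\|_2\to0$. Hence $u_N(\iota y)\to U(t,y_0,\mu)$.

Functions in $\mathcal S_1$ are locally Lipschitz with a linearly growing constant. Therefore

$$
v_N(\iota y)\to\mathbb E\Big[V(\tau,\hat X^1_\tau,\mu_\tau)+\int_t^\tau\ell(\hat\Theta^1_s,\rho_s)\,ds\Big]=V(t,y_0,\mu).
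$$

Replication completes the proof. ∎

### 4.3 Existence and uniqueness of the classical solution

We use Itô's formula along conditional laws [13, Vol. II, Theorem 4.17] in the following form. Let $F$ have the regularity of a classical solution, let $Z$ have drift $a$, and let $(\mu_s)$ be the flow of a population. Then $F(s,Z_s,\mu_s)$ is a martingale plus the time integral of

$$
\partial_tF+\partial_xF\cdot a_s+\int\partial_\mu F(s,Z_s,\mu_s,y)\cdot b(s,y,\mu_s)\,\mu_s(dy)+\mathcal NF .
$$

*Existence.* By Proposition 11, Lemma 10 and the continuity of $V$, all the space and measure derivatives in (1.1) are jointly continuous and have the required growth. The Markov property gives

$$
V(t,x,\mu)=\mathbb E\Big[V(t+\varepsilon,X^x_{t+\varepsilon},\mu_{t+\varepsilon})+\int_t^{t+\varepsilon}(h-U\cdot b)(s,X^x_s,\mu_s)\,ds\Big].
$$

Apply Itô's formula to the time-independent function $V(t+\varepsilon,\cdot,\cdot)$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. Since $\partial_xV=U$, the right time derivative of $V$ equals
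$$-h-\int\partial_\mu V\cdot b\,d\mu-\mathcal NV.$$
This expression is continuous. So $V$ is $C^1$ in time and solves (1.1).

*Uniqueness.* Let $V$ be any classical solution. Then $U=\partial_xV$ is a field, and we form its characteristics. For $e\in\mathbb R^d$, Itô's formula along $X^x+e$ gives

$$
V(t,x+e,\mu)=\mathbb E\Big[G(X^x_T+e,\mu_T)+\int_t^T\big(h(s,X^x_s+e,\mu_s)-U(s,X^x_s+e,\mu_s)\cdot b(s,X^x_s,\mu_s)\big)ds\Big].
$$

By (Lip), the integrand equals its value at $e=0$ plus $f(s,X^x_s,\mu_s)\cdot e+O(|e|^2)$. Differentiating at $e=0$ gives $U=\Psi U$. So $U$ is the unique Lipschitz solution, and the case $e=0$ shows that $V$ is given by (2.4). This proves Theorem 1(b). ∎

## 5. Proofs of the remaining results

### Proof of Theorem 2

Put $\bar c=c_a+(1-\theta)c$, which is positive. When $\xi^1=\xi^2$, we have $J=0$, and convexity in $a$ gives $M_1(L)-M_0(L)\ge c\,\mathbb E|\Delta\alpha|^2$. Hence

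$$
M_1(L)=M_\theta(L)+(1-\theta)\big(M_1(L)-M_0(L)\big)\ge\bar c\,\mathbb E|\Delta\alpha|^2\qquad\text{if }\xi^1=\xi^2. \tag{5.1}
$$

*The Hamiltonian satisfies (S).* By (5.1), the map $\alpha\mapsto L_a(\xi,\alpha,\mathrm{Law}(\xi,\alpha))$ is Lipschitz and strongly monotone on $L^2$, hence bijective. Thus
$$(\xi,\alpha)\mapsto\big(\xi,-L_a(\xi,\alpha,\mathrm{Law}(\xi,\alpha))\big)$$
is a bi-Lipschitz bijection of $L^2(\Omega;\mathbb R^{2d})$, with constants independent of the probability space $\Omega$.

Taking $\Omega=(\mathbb R^{2d},\rho)$ defines $\nu(\rho)$. Taking a coupling of two measures shows that $\nu$ is Lipschitz. So (1.2) is well defined. If $a=a(x,p,\rho)$ is the minimizer, then
$$H_p=a,\qquad H_x=L_x(x,a,\nu(\rho)),\qquad p=-L_a(x,a,\nu(\rho)).$$

Now take $\Omega=\{1,\dots,N\}$ with the uniform measure. The inverse of the bijection above sends $z=(x_i,p_i)_i$ to $(x_i,H_p(z_i,\hat\mu_z))_i$. Consider the mollified map
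$$(x_i,a_i)_i\mapsto\big(x_i,-L_a^{N,i}(x,a)\big)_i.$$
It is balanced, and mollification preserves the strong monotonicity (5.1). So it is a uniformly bi-Lipschitz diffeomorphism, and its inverse is within $O(1/N)$ of the unmollified inverse. Its diagonal blocks are block triangular, with diagonal entries $I$ and $-\partial_{a_i}L_a^{N,i}$. The symmetric part of $\partial_{a_i}L_a^{N,i}$ is at least $\bar cI$.

By Lemma 9(ii), the inverse is balanced. Its components are bounded at $z=0$, so the $i$th one is at most $C(1+|z_i|+|\hat\mu_z|_1)$. Lemma 9(i) and replication now give $H_p,H_x\in\mathcal S_0$ and $L(x,H_p,\nu(\rho))\in\mathcal S_1$. Hence $H=p\cdot H_p+L\in\mathcal S_1$. So (S) and (Lip) hold. When $\theta=0$, assumption 3 gives (B).

*Conditions (C) and (M).* For a test pair, put $\alpha^i=b^i(\xi^i)$ and $\nu^i=\nu(\rho^i)=\mathrm{Law}(\xi^i,\alpha^i)$. Then $\mathcal D_1=M_1(L)$. By (5.1), the Lipschitz bounds and Young's inequality, (C) holds for every $c_*\in(0,\bar c)$.

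Substituting $h^i=\varphi^i\cdot b^i+L(x,b^i,\nu^i)$ and $\varphi^i=-L_a(x,b^i,\nu^i)$ gives, as in [1, Section 3],

$$
\mathcal D_0=M_0(L)+\sum_{i\ne j}\int\Big[L(x,b^i,\nu^j)-L(x,b^j,\nu^j)-L_a(x,b^j,\nu^j)\cdot(b^i-b^j)\Big]d\mu^i\ \ge\ M_0(L)+c\,\mathcal Q .
$$

Thus $\mathcal D_\theta\ge M_\theta(L)+(1-\theta)c\,\mathcal Q$.

Take $\kappa_H=\kappa_L$ and $k=(\kappa_G+T\kappa_L)/\sigma^2$, or $k=0$ if the numerator vanishes. Then $k\le(1-\theta)c$ and $k<\bar c$, so we can choose $c_*\in(k,\bar c)$.

If $c_x=c_G=0$, take $\Lambda=0$. Otherwise take $\Lambda_t=\lambda_tI$, where

$$
-\dot\lambda=c_x+\lambda^2/c_a,\qquad\lambda_T=c_G. \tag{5.2}
$$

This solution exists on $[0,T]$ because $T<T_*$. Moreover,

$$
c_a|\Delta\alpha|^2-c_x|\Delta\xi|^2-2\lambda\,\Delta\alpha\cdot\Delta\xi-\dot\lambda|\Delta\xi|^2=c_a\big|\Delta\alpha-\lambda\Delta\xi/c_a\big|^2\ge0 .
$$

So (M) holds, and Theorem 1 applies. ∎

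### Proof of Theorem 3

Condition (C) follows from (1.5). Fix a test pair. Put $\mu=(\mu^1+\mu^2)/2$, and write $\mu^1=(1+g)\mu$ and $\mu^2=(1-g)\mu$. Let $\psi=\varphi^1-\varphi^2$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. Then

$$
J=\int2g\log\frac{1+g}{1-g}\,d\mu\ge4\|g\|^2,\qquad\mathcal Q=\|b^1-b^2\|^2 .
$$

The measures $\tilde\rho^i=(\mathrm{id},\varphi^i)_\#\mu$ satisfy $\|\rho^i-\tilde\rho^i\|_{TV}\le\|g\|$ and $W_2(\tilde\rho^1,\tilde\rho^2)\le\|\psi\|$. Replacing $\rho^i$ by $\tilde\rho^i$ and using (1.4), we obtain

$$
\|h^1-h^2\|+\|b^1-b^2\|\le C(\|\psi\|+\|g\|),\qquad-\int\psi\cdot(b^1-b^2)\,d\mu\ge C_1\|\psi\|^2-C\|\psi\|\|g\| .
$$

The functions $b^i$ are bounded, because $H$ is Lipschitz in $p$ for $|p|\le R$. Therefore

$$
\mathcal D_0=\int\Big[2g(h^1-h^2)-g\,\psi\cdot(b^1+b^2)-\psi\cdot(b^1-b^2)\Big]d\mu\ge\frac{C_1}2\|\psi\|^2-C\|g\|^2\ge k\mathcal Q-\kappa_HJ
$$

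for some $k\in(0,c_*)$ and some finite $\kappa_H$. Also $M_0(G)\ge-C\|\mu^1-\mu^2\|_{TV}^2\ge-\kappa_GJ$ for some finite $\kappa_G>0$.

None of these constants depends on $\sigma$ or $\beta$, because $R$ does not. So (M) holds with $\theta=0$ and $\Lambda=0$ as soon as $\sigma^2\ge(\kappa_G+T\kappa_H)/k$. ∎

### Proof of Proposition 4

By Section 4.3, the gradient of a classical solution is a Lipschitz solution. For the negative statements it is therefore enough to exclude Lipschitz solutions.

(a) Since $|\phi|\le1$, Pinsker's inequality gives
$$M_0(G)=-\gamma\Big(\int\phi\,d(\mu^1-\mu^2)\Big)^2\ge-\gamma J.$$
For $\gamma<\sigma^2$, apply Theorem 2 with $\theta=0$ and $c=1$.

Now let $\gamma>\sigma^2$ and $\beta=0$. For small $\varepsilon$ we have $\gamma\,\mathbb E\phi(\sigma B_T)^2>\sigma^2$. So there is $t\in(0,T)$ with
$$\gamma\,\mathbb E\phi(\zeta)^2=\sigma^2,\qquad\zeta\sim N(0,\sigma^2(T-t)).$$
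Suppose that a Lipschitz solution exists. Let $q(x)=\int\phi\,d\mu_T$ for the population started from $\delta_x$ at time $t$. Then $q$ is Lipschitz. By uniqueness and the symmetry $x\mapsto-x$, we have $q(0)=0$.

Here $H=-p^2/2$. For any process $Z$ with drift $a$ started from $x$, (2.5) reads

$$
\mathbb E\Big[\frac12\int_t^Ta_s^2\,ds-\gamma q(x)\phi(Z_T)\Big]=V(t,x,\delta_x)+\frac12\,\mathbb E\int_t^T|a_s+U(s,Z_s,\mu_s)|^2ds .
$$

So the population is the unique minimizer of the left side. This control problem is solved by the Hopf–Cole transform. Its optimal terminal law has density proportional to $e^{\gamma q(x)\phi/\sigma^2}$ with respect to the law of $x+\zeta$. Hence $q(x)=F(x,q(x))$, where

$$
F(x,q)=\frac{\mathbb E\big[\phi(x+\zeta)\,e^{\gamma q\phi(x+\zeta)/\sigma^2}\big]}{\mathbb E\big[e^{\gamma q\phi(x+\zeta)/\sigma^2}\big]} .
$$

The function $F$ is smooth. At the origin, $F=0$, $F_q=\gamma\,\mathbb E\phi(\zeta)^2/\sigma^2=1$ and $F_x=\mathbb E\phi'(\zeta)>0$. Since $q(x)=O(|x|)$, Taylor's formula gives $0=x\,\mathbb E\phi'(\zeta)+O(x^2)$. This is a contradiction.

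(b) For $T<T_*$, Theorem 2 applies with $\theta=1$, because $|\mathbb E\Delta\xi|^2\le\mathbb E|\Delta\xi|^2$.

Conversely, let $\lambda$ solve (5.2) and put $U=-\lambda_t\bar\mu$. Its characteristics have drift $\lambda_s\bar\mu_s/c_a$, so
$$\frac d{ds}\mathbb E[-\lambda_s\bar\mu_s]=c_x\mathbb E\bar\mu_s=-\mathbb EH_x.$$
Thus $U$ is the unique Lipschitz solution on $[t,T]$ whenever $T-t<T_*$. Its Lipschitz constant $\lambda_t$ tends to infinity as $T-t\uparrow T_*$. So no Lipschitz solution exists on $[0,T]$ when $T\ge T_*$. ∎
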